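# Uniform approximation by simple-pole solitons for the Kundu–Eckhaus equation with nonzero boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing Kundu–Eckhaus (KE) equation with nonzero boundary conditions (NZBCs). Guo and Xu showed that its double-pole solitons are limits of simple-pole solitons. We prove that the same holds for every smooth solution with bounded derivatives that satisfies the NZBCs. The convergence is uniform on the whole line and on bounded time intervals. No decay rate and no condition on the scattering data are required. In particular, the uniform closure of the simple-pole soliton profiles is exactly the set of continuous functions with NZBCs. The focusing nonlinear Schrödinger equation is included as a special case.

## 1. Introduction

The focusing nonlinear Schrödinger (NLS) equation
$$iv_t+v_{xx}+2|v|^2v=0 \tag{1.1}$$
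is the standard model for the modulational instability of a plane wave. Kundu [1] found a gauge equivalent equation with quintic and Raman terms, the focusing KE equation
$$iu_t+u_{xx}+2|u|^2u+4T^2|u|^4u-4iT(|u|^2)_xu=0,\qquad T\in\mathbb R. \tag{1.2}$$
We impose the NZBCs
$$\lim_{x\to\pm\infty}e^{-i\alpha x}u(x,0)=q_0e^{i\theta_\pm}, \tag{1.3}$$
where $q_0>0$ and $\alpha\in\mathbb R$ are fixed and the phases $\theta_\pm$ are arbitrary.

The inverse scattering transform with NZBCs is developed in [2, 3] for (1.1) and in [4, 5, 6] for (1.2). Guo and Xu [6] obtained the double-pole solutions by merging two simple poles. They left open the case of higher-order poles and the evaluation of a nonlocal phase $\omega_+$. For NLS, higher-order poles are treated in [7, 8], and on a zero background Koch and Tataru [9] described the $N$-solitons uniformly through collisions of poles. In these results the number of poles is fixed.

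Limits with a growing number of poles give soliton and breather gases [10, 11, 12]. For KdV they give classes of reflectionless potentials [13, 14]. These constructions produce special families of solutions. Zakharov and Gelash [15] showed that certain small perturbations of the plane wave are solitons whose poles are paired across the branch cut. General perturbations also carry continuous spectrum, and the roles of the two components are discussed in [16, 17].

In this paper we determine all uniform limits of simple-pole solitons. Theorem 4.1 states that, for every smooth solution $u$ of (1.2)–(1.3) with bounded derivatives on $\mathbb R\times[-\tau,\tau]$, there are reflectionless solutions $u_n$ with finitely many simple poles such that
$$\sup_{x\in\mathbb R,\ |t|\le\tau}|u_n(x,t)-u(x,t)|\longrightarrow0 .$$
The solution $u$ may have poles of any order, infinitely many poles, spectral singularities, and arbitrary radiation, including radiation on the unstable branch cut. To our knowledge this is new also for $T=0$.

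Condensing poles into a jump is a familiar device [10, 11, 18]. It gives convergence for bounded $x$, but the solitons reappear far away. We therefore use sparse rows of the pole pairs of [15], with a different spacing on each short spectral arc. The distant errors are then small and occupy disjoint regions.

Section 2 treats the soliton solutions and the two questions of [6]. Section 3 studies a Riemann–Hilbert problem (RHP) without poles. Section 4 contains the main theorem and its proof, and Section 5 gives concluding remarks.

## 2. The focusing KE equation with NZBCs: soliton solutions

### 2.1. Gauge transformation and scattering problem

By Galilean and scaling invariance we take $\alpha=0$ and $q_0=1$. The scaling replaces $T$ by $Tq_0$. Solutions of (1.1) and (1.2) correspond through
$$u=ve^{i\phi},\qquad \phi_x=2T|v|^2,\qquad \phi_t=-4T\operatorname{Im}(\bar vv_x). \tag{2.1}$$

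Until Section 4.3 we fix $t=0$. A *potential* is a pair $(q,\omega)$ with $\omega$ real and $\omega'=2T(|q|^2-1)$. Its *profile* is $u=qe^{i\omega}$. With $\sigma_3=\operatorname{diag}(1,-1)$, the scattering problem is
$$\psi_x=U(k)\psi,\qquad U=-ik\sigma_3+Q,\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}. \tag{2.2}$$
Let $\Phi(k;x)$ be its fundamental matrix with $\Phi(k;0)=I$. The vector $\hat\psi=e^{i\omega\sigma_3/2}\psi$ solves the scattering problem of [6],
$$\hat\psi_x=\left[-ik\sigma_3+iT(|u|^2-1)\sigma_3+\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}\right]\hat\psi . \tag{2.3}$$

Let $\mathcal P$ be the set of smooth functions $u$ whose derivatives are all bounded and which have unimodular limits at $\pm\infty$. Convergence in $\mathcal P$ means uniform convergence of every derivative.

Put $D=\mathbb C_+\setminus(0,i]$. On $D$ let $\lambda=\sqrt{k^2+1}$ with $\operatorname{Im}\lambda>0$, and let $\zeta=k+\lambda$. Near
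$$\Sigma^\circ=(\mathbb R\setminus\{0\})\cup(0,i)$$
we continue $\lambda$ analytically, from above across $\mathbb R$ and from the right across $(0,i)$. The $+$ side of $\Sigma^\circ$ is the side where this branch has $\operatorname{Im}\lambda>0$. For $q=1$ we write $U=U_0$ and use the solution
$$\Psi_0=Ye^{-i\lambda x\sigma_3},\qquad Y=(1+\zeta^{-2})^{-1/2}\begin{pmatrix}1&-i/\zeta\\-i/\zeta&1\end{pmatrix}.$$
It has determinant one and is unitary for real $k$.

### 2.2. Reconstruction formula for the potential

We recall the dressing method [19, 20]. Write $F^\sharp(k)=F(\bar k)^*$. A *dressing matrix* is a matrix $F(k;x)=I+F_1/k+F_2/k^2+\cdots$, holomorphic at $\infty$, such that $F^\sharp F=I$ and $F\Phi$ solves (2.2) with a new potential $q^F$. Comparing powers of $k$ gives
$$\partial_xF_n=-i[\sigma_3,F_{n+1}]+Q^FF_n-F_nQ,\qquad F_0=I. \tag{2.4}$$
The cases $n=0,1$ determine $q^F$ and give $|q^F|^2-|q|^2=i\partial_x\operatorname{tr}(\sigma_3F_1)$. The dressed potential is therefore
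$$q^F=q+2i(F_1)_{12},\qquad \omega^F=\omega+2iT\operatorname{tr}(\sigma_3F_1), \tag{2.5}$$
and we denote its profile by $u^F$. This operation respects products, and scalar factors independent of $x$ have no effect on it.

By (2.4), uniform bounds on all $F_n$ and all derivatives of $u$ give uniform bounds on all derivatives of $u^F$. For such families, uniform convergence implies convergence in $\mathcal P$ by interpolation. All convergent families below are of this kind.

All RHPs are normalized by $F(\infty)=I$. Their data in the lower half-plane are defined by requiring $(F^\sharp)^{-1}$ to solve the same problem. If the jumps and singularities of $F\Phi$ are independent of $x$, then $(F\Phi)_x(F\Phi)^{-1}$ is entire, and Liouville's theorem shows that $F$ is a dressing matrix.

### 2.3. Reflectionless potential: simple and multiple poles

For $\kappa\in D$ and a nonzero solution $\psi$ of (2.2) at $k=\kappa$, the Darboux matrix is the dressing matrix
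$$G=I-\frac{\kappa-\bar\kappa}{k-\bar\kappa}P,\qquad P=\frac{\psi\psi^*}{|\psi|^2}.$$
If $\hat P$ is formed in the same way from $\hat\psi$, then (2.5) becomes
$$u^G=(u+4\operatorname{Im}\kappa\,\hat P_{12})\exp\!\big(4iT\operatorname{Im}\kappa\,(\hat P_{11}-\hat P_{22})\big). \tag{2.6}$$
For a second solution $\psi'$, the vector $G(\kappa)\psi'$ is orthogonal to $\psi$ and has length $|\det(\psi,\psi')|/|\psi|$. The Darboux matrix built from it inverts $G$ up to a scalar, so we call it the *inverse vector*.

**Proposition 2.1.** *Let $u\in\mathcal P$.*

(i) *At each end of the line, $\psi$ grows or decays exponentially, and $u^G\in\mathcal P$. Put $\vartheta(\kappa)=2\arg\zeta+4T\operatorname{Im}\lambda$. As $x\to\pm\infty$, the quotient $u^G/u$ tends to $e^{\pm i\vartheta}$ if $\psi$ grows there, and to $e^{\mp i\vartheta}$ if it decays there.*

(ii) *A rational dressing matrix with poles in $D\cup\bar D$ is a scalar times a product of Darboux matrices. Here $\bar D$ is the mirror image of $D$.*

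*Proof.* (i) The limiting matrices of (2.3) have eigenvalues $\pm i\lambda\notin i\mathbb R$. Hence (2.3) has an exponential dichotomy on each half-line [21], and the direction of $\hat\psi$ tends to an eigenline. For the limit $u=1$ these lines are spanned by $(1,-i/\zeta)^{\mathsf T}$ and $(1,i\zeta)^{\mathsf T}$. Substitution in (2.6) gives $e^{i\vartheta}$ and $e^{-i\vartheta}$. Other limits follow by a constant rotation.

(ii) This is the usual factorization [20]. Multiply $F$ by a Blaschke product to remove its poles in $\mathbb C_+$. If $\det F(\kappa)=0$, choose $\psi$ with $F(\kappa;0)\psi(0)=0$. Then $F(\kappa;x)\psi(x)=0$ for all $x$. Thus $FG^{-1}$ is holomorphic in $\mathbb C_+$, and its determinant has one zero fewer. When no zero remains, symmetry and Liouville's theorem give the identity matrix. ∎

Let $\mathcal S$ be the set of profiles obtained from a unimodular constant by finitely many Darboux steps at *distinct* points $\kappa_j\in D$, with vectors growing at both ends. Such steps can be permuted.

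These are the simple-pole soliton profiles of [6, Section 3]; see also [15]. Indeed, the columns of the dressed background solution are proportional to Jost solutions at both ends, and the kernel conditions at $\kappa_j$ are the residue conditions at $\zeta_j=\zeta(\kappa_j)$. Each profile extends to a soliton solution on $\mathbb R^2$ with bounded derivatives.

Let $\mathcal C$ be the closure of $\mathcal S$ in $\mathcal P$. Both sets are invariant under constant phase factors. Our aim is to prove that $\mathcal C=\mathcal P$.

**Proposition 2.2.** *If $u\in\mathcal C$, then $u^G\in\mathcal C$ for every Darboux matrix $G$. Hence $\mathcal C$ is invariant under the rational dressings of Proposition 2.1(ii).*

*Proof.* Let $u_n\in\mathcal S$ tend to $u$. By stability of dichotomies [21], the lines of solutions decaying at $+\infty$ or $-\infty$ are holomorphic in $k\in D$ and converge locally uniformly as $n\to\infty$.

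Suppose that $\kappa_n\to\kappa$, that $\hat\psi_n(0)\to\hat\psi(0)$, and that $\psi_n$ decays at each end where $\psi$ does. Then $\hat P_n\to\hat P$ uniformly on $\mathbb R$. On a compact interval this is continuous dependence. Outside a large interval, independent of large $n$, a decaying solution stays in a thin cone about the stable eigenline, and a thin cone about the unstable eigenline is invariant. By (2.6), the transformed profiles converge to $u^G$. It remains to choose them in $\mathcal S$.

If $\psi$ decays at no more than one end, take $\kappa_n$ different from the poles of $u_n$. If $\psi_n$ grows at both ends, the step adds a simple pole. Otherwise we permute the step to the first position, where it only rotates the constant background.

If $\psi$ decays at both ends, the two decaying lines coincide at $\kappa$. They do not coincide identically, because $|\psi_1|^2-|\psi_2|^2$ is strictly increasing when $\operatorname{Im}k>\sup|u|$. Hurwitz's theorem gives eigenvalues $\kappa_n\to\kappa$ for $u_n$. Each is one of the poles of $u_n$, since at all other points the product of its Darboux matrices is bounded with bounded inverse. Permute that pole to the last position. The eigenfunction is then the inverse vector, and the new step removes the pole. ∎

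**Remark 2.3.** Repeated points $\kappa_j$, with vectors growing at both ends, give poles of higher order. The proof shows that a profile with poles of total order $N$ is a uniform limit of profiles with exactly $N$ simple poles. If $\psi^{(j)}$ is the vector used in step $j$, then (2.5) evaluates the phase of [6]:
$$\omega_+(x)=T\int_x^\infty(|u|^2-1)\,dy=4T\sum_{j=1}^N\operatorname{Im}\kappa_j\left(\frac{|\zeta_j|^2}{1+|\zeta_j|^2}-\frac{|\psi^{(j)}_1(x)|^2}{|\psi^{(j)}(x)|^2}\right).$$
Thus standard Darboux theory answers the two questions of [6]. The difficulty in Theorem 4.1 lies in the continuous spectrum.

## 3. The focusing KE equation with NZBCs: continuous spectrum

### 3.1. Riemann–Hilbert problem without poles

A smooth map $V:\Sigma^\circ\to SL_2(\mathbb C)$ is *admissible* if:

- $V-I$ has compact support;
- $V$ is positive definite on $\mathbb R\setminus\{0\}$;
- on $(0,i)$, the entries $V_{11}$ and $V_{22}$ have no zeros and have winding number zero.

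Consider the RHP
$$E_+=E_-\Psi_0V\Psi_0^{-1}\quad\text{on }\Sigma^\circ. \tag{3.1}$$

**Proposition 3.1.** *For admissible $V$, problem (3.1) has a unique solution $E^V$ for every $x$. It dresses $(1,0)$ to a potential with profile $u_V\in\mathcal P$, and the following hold.*

(i) *$E^V$ is bounded in $(k,x)$. In particular, $\Psi=E^V_-\Psi_0$ is bounded on compact parts of $\Sigma^\circ$, uniformly in $x$.*

(ii) *For $k$ near a compact part of $\Sigma^\circ$ and $\pm x\ge0$, there are fundamental solutions $H^\pm(k;x)e^{-i\lambda x\sigma_3}$ of (2.2). The matrices $H^\pm$ have determinant one, are bounded, and are continuous in $k$ uniformly in $x$. On $\Sigma^\circ$ these solutions equal $\Psi\,(e_1,Ve_2)$ and $\Psi\,(Ve_1,e_2)$ respectively, up to diagonal right factors that are bounded with bounded inverses.*

(iii) *We have $u_V(+\infty)=e^{i\Lambda_+(\log V_{22})}$ and $u_V(-\infty)=e^{i\Lambda_-(\log V_{11})}$. Here $\Lambda_\pm$ are real-linear functionals, bounded in the $L^1$ norm for fixed compact support.*

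*For fixed support, the bounds are locally uniform in $V\in C^\infty$.*

*Proof.* The jump is Schwarz symmetric, has determinant one, and is positive definite on $\mathbb R$. Such a problem is uniquely solvable by Zhou's vanishing lemma [22]. Its solution has smooth boundary values and depends smoothly on $x$ and continuously on $V$.

For $x\ge0$ we use the $\bar\partial$ method [23]. Factor
$$V=V^{u}\,V_{22}^{-\sigma_3}\,V^{l},\qquad V^u=\begin{pmatrix}1&V_{12}/V_{22}\\0&1\end{pmatrix},\quad V^l=\begin{pmatrix}1&0\\V_{21}/V_{22}&1\end{pmatrix}.$$
Let $\gamma=\gamma^\sharp=\gamma_1/k+\gamma_2/k^2+\cdots$ be the Cauchy integral with jump $\log V_{22}/(i\lambda)$. Then $\Delta=e^{\gamma U_0}$ is bounded and has jump $YV_{22}^{-\sigma_3}Y^{-1}$.

Extend the off-diagonal entries of $V^u$ and $V^l$ to smooth functions with compact support near $\Sigma^\circ$, whose $\bar\partial$-derivatives are $O(|\operatorname{Im}\lambda|)$. Define
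$$\tilde E=E\Psi_0(V^l)^{-1}\Psi_0^{-1}\Delta^{-1}\ \text{ on the }+\text{ side},\qquad \tilde E=E\Psi_0V^u\Psi_0^{-1}\Delta^{-1}\ \text{ on the }-\text{ side}.$$
Use symmetry near $(-i,0)$, and put $\tilde E=E\Delta^{-1}$ elsewhere.

The matrix $\tilde E$ is continuous and solves $\bar\partial\tilde E=\tilde EW$. Here $W$ has compact support and
$$W=O\big(|\operatorname{Im}\lambda|e^{-2|\operatorname{Im}\lambda|x}\big)=O(1/x).$$
The Cauchy–Pompeiu formula gives $\tilde E=\Delta(\infty)^{-1}+O(1/x)$ uniformly in $k$. This proves (i) and (ii) for $x\ge0$, with $H^+=\tilde EY$.

Expanding $\Delta(\infty)^{-1}\Delta$ at infinity and using (2.5), we find $u_V(+\infty)=e^{i(2\gamma_1+4T\gamma_2)}$. The opposite triangular factorization treats $x\le0$. ∎

### 3.2. Small jumps

A curve is Ahlfors regular if its length in every disc of radius $\rho$ is at most $C\rho$. By David's theorem [24], the Cauchy operators on a fixed number of such curves are bounded in $L^p$, $1<p<\infty$, with bounds controlled by $C$ and $p$.

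Our contours consist of fixed segments and small disjoint circles centred on them, in the variable $k$ or $\lambda$. They lie on a fixed number of regular curves, with constants independent of the number of circles.

Hence there is a uniform $\eta_0>0$ such that the RHP with jump $I+w$ is solvable by a Neumann series in $L^2$ and $L^4$ whenever $\|w\|_\infty\le\eta_0$. For two such jumps on contours in a fixed bounded set, the resolvent identity and Hölder's inequality give
$$|F_n|\le C_n,\qquad |F_n-\tilde F_n|\le C_n\|w-\tilde w\|_{L^4}. \tag{3.2}$$

## 4. Relationship between simple-pole solutions and general solutions

**Theorem 4.1.** *Fix $T,\alpha\in\mathbb R$ and $q_0>0$.*

(i) *A function on $\mathbb R$ is a uniform limit of initial values of simple-pole soliton solutions of (1.2)–(1.3) if and only if it is continuous and satisfies (1.3) for some $\theta_\pm$.*

(ii) *Let $u$ be a smooth solution of (1.2) on $\mathbb R\times[-\tau,\tau]$, bounded together with all its derivatives, that satisfies (1.3). Then there are simple-pole soliton solutions $u_n$ that converge to $u$, with all derivatives, uniformly on $\mathbb R\times[-\tau,\tau]$.*

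The proof has three steps. We approximate the profiles $u_V$, reduce a general profile to these, and finally restore the time variable.

### 4.1. Replacing a jump by simple poles

Let $A$ be a traceless matrix with eigenvalues $\pm\nu$. In a basis $(f_1,f_2)$, write its eigenvectors as $f_1+sf_2$ and $f_1+s'f_2$. We call $A$ *good* for $V(k)$ if $\operatorname{Re}\nu\ne0$ and, in both bases $(e_1,Ve_2)$ and $(Ve_1,e_2)$,
$$s,s'\notin\{0,\infty\},\qquad se^{\nu y}\ne s'e^{-\nu y}\quad\text{for all }y\in\mathbb R. \tag{4.1}$$

As $|y|\to\infty$, the two points in (4.1) tend to opposite poles of the Riemann sphere. Their chordal distance therefore has a positive lower bound, locally uniformly in $(s,s',\nu)$. Goodness is thus an open condition. It is also dense in $A$, since for fixed $s\ne s'$ only countably many directions of $\nu$ are excluded.

**Lemma 4.2.** *Fix an admissible $V_*$ and a compact subset of $\Sigma^\circ$ containing all supports below. Let $X$ be smooth and traceless, of one of two types:*

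(a) *$X$ is supported in $\mathbb R$;*

(b) *$X=\xi(k)A$, where $\xi$ is real and supported in a closed arc $J\subset(0,i)$, and the constant matrix $A$ is good for $V_*(k)$ at all $k\in J$.*

*There are $\eta>0$ and a $C^\infty$ neighbourhood of $V_*$, depending only on $V_*$, the compact set, $J$ and $A$, with the following property. Suppose that $V$ lies in this neighbourhood, $V$ and $V'=e^XV$ are admissible, and $\sup|X|\le\eta$. Then $u_V\in\mathcal C$ implies $u_{V'}\in\mathcal C$.*

*Proof.* Constants $C$ depend only on the listed data. We fix $\eta$ small in terms of them and then let a parameter $\delta$ tend to zero. The matrices $\Phi,\Psi,H^\pm$ belong to $u_V$.

**Step 1: short arcs.** Put $X^0(k)=\Psi(k;0)X(k)\Psi(k;0)^{-1}$. The RHP with jump $\Phi e^{X^0}\Phi^{-1}=I+O(\eta)$ has the solution $E^{V'}(E^V)^{-1}$, which dresses $u_V$ to $u_{V'}$. On $\mathbb R$ we have $\Psi^*=(\Psi V)^{-1}$. Hence $e^{X^0}=\Psi V'\Psi^*|_{x=0}$, and $X^0$ is Hermitian there.

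Cover $\operatorname{supp}X$ by $m\le C/\delta$ arcs $J_\ell$ of length at most $\delta$ with disjoint interiors, taken inside $J$ in case (b). Choose cutoffs $0\le\chi_\ell\le1$, supported in the interior of $J_\ell$ and equal to one on $J_\ell$ outside a set of length $\delta^2$.

At the midpoint of $J_\ell$ write $X^0=\nu_\ell(2P_\ell-I)$, where $P_\ell$ is a projection of rank one. In case (a), $\nu_\ell$ is real and $P_\ell$ is orthogonal. In case (b), $\nu_\ell\in\mathbb R\nu$. Replace the jump on $J_\ell$ by
$$\Phi\exp(2\nu_\ell\chi_\ell P_\ell)\Phi^{-1}. \tag{4.2}$$
Up to a scalar factor, the total change of the jump tends to zero in $L^4$ as $\delta\to0$, uniformly in $x$. By (3.2), the resulting profile $u^{(0)}$ tends uniformly to $u_{V'}$.

**Step 2: a row of poles.** Fix $\ell$ and a small $d<\delta$, and regard $\chi_\ell$ as a function of $\lambda$. For $j\in\mathbb Z$ put
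$$h_j=\frac{\nu_\ell\chi_\ell(jd)\,d}{2\pi i},\qquad b_j=\frac{\lambda-jd-h_j}{\lambda-jd+h_j},$$
and omit the indices with $h_j=0$. Let $\kappa_j$ and $\kappa_j'$ be the zero and the pole of $b_j$ near $J_\ell$. Let $e$ and $e'$ span the range and the kernel of $P_\ell$, and put
$$\psi_j=\Phi(\kappa_j;x)e,\qquad \psi_j'=\Phi(\kappa_j';x)e'.$$
Let $\Pi_j(x)$ be the projection onto $\psi_j$ along $\psi_j'$. We claim that, for small $\delta$ and $d$,
$$|\Pi_j(x)|\le C\qquad\text{for all }x\in\mathbb R. \tag{4.3}$$

In case (a), $\kappa_j'=\bar\kappa_j$ and the two vectors are orthogonal. In case (b), use Proposition 3.1(ii) on each half-line. In the frames $H^\pm(\kappa_j;x)$ and $H^\pm(\kappa'_j;x)$, the two vectors have slopes
$$c\,e^{2ijdx}(s+o(1))e^{\nu y},\qquad c\,e^{2ijdx}(s'+o(1))e^{-\nu y},\qquad y=2ih_jx/\nu\in\mathbb R.$$
Here $C^{-1}\le|c|\le C$, and the errors are independent of $x$. The frames are bounded and differ by $o(1)$ uniformly in $x$. Thus (4.1) gives (4.3). It also shows that both vectors grow at both ends in case (b).

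Now delete the jump (4.2). On each circle $|\lambda-jd|=d/3$ impose instead
$$F_{\rm out}=F_{\rm in}B_j,\qquad B_j=I+(b_j-1)\Pi_j(x).$$
By (4.3), this jump is $I+O(\eta)$ uniformly in $x$. The outer function continues meromorphically into the discs, and we denote this continuation by $F$. The matrix $B_j(k;x)\Phi(k;x)B_j(k;0)^{-1}$ is holomorphic and invertible in its disc, so $F$ is a dressing matrix.

We show that this replacement changes the profile by $o(1)$ as $d\to0$, uniformly for bounded $x$, when all other jumps are fixed. Choose a loop enclosing $\operatorname{supp}\chi_\ell$ and no other jump. On it, convergence of Riemann sums gives
$$L_d:=I+\Big(\prod_jb_j-1\Big)P_\ell\ \longrightarrow\ L:=\exp\left(\frac{2\nu_\ell P_\ell}{2\pi i}\int\frac{\chi_\ell(\lambda')\,d\lambda'}{\lambda'-\lambda}\right).$$
Inside the loop, multiply the old solution on the right by $\Phi L^{-1}\Phi^{-1}$ and the new one by $\Phi L_d^{-1}\Phi^{-1}$. This removes the jump and the poles, respectively. The ratio of the modified solutions jumps only on the loop and its mirror image. That jump tends uniformly to $I$ for bounded $x$, which proves the assertion.

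**Step 3: the phases at infinity.** Choose two closed real intervals, one on each side of $0$, disjoint from the fixed compact set and contained in $0<|k|<(1+4|T|)^{-1}$. Centre $2m$ disjoint discs of radius comparable to $\delta$ on each interval. For $\kappa=k+ih$ above such a centre $k$,
$$\vartheta(\kappa)=\frac{2+4Tk}{\lambda(k)}\,h+O(h^2)\pmod{2\pi}. \tag{4.4}$$
The coefficient of $h$ is bounded away from zero and has the sign of $k$.

Let $G_1$ be the Darboux matrix of $u_V$ at $\kappa$ whose vector decays at $-\infty$. By Proposition 3.1(i), this vector grows at $+\infty$. Follow $G_1$ by a step $G_2$ at $\kappa$ whose vector grows at both ends and is close to the inverse vector at $x=0$. Put
$$B=\frac{k-\bar\kappa}{k-\kappa}\,G_2G_1 .$$
By Proposition 2.1(i), $B$ multiplies the limit at $+\infty$ by $e^{2i\vartheta}$ and preserves the limit at $-\infty$. If $h\le C\eta\delta$, then $B=I+O(\eta)$ on the boundary of the disc. As the second vector tends to the inverse vector, $B\to I$ there, uniformly for bounded $x$. We call the jump $F_{\rm out}=F_{\rm in}B$ on this circle a *corrector*. Interchanging the two ends gives a corrector for $-\infty$.

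Consider a problem in which some arcs have been replaced by rows and some correctors have been added. Its solution is $RF^c$, where $F^c$ solves the problem on the remaining arcs and $R$ is rational. Up to a scalar, $F^cE^V=E^{\tilde V}$, where $\tilde V=V+O(\eta)$ is admissible.

By Proposition 2.1(ii), $R$ factors into Darboux steps at those of the chosen points that lie in $D$. Their vectors grow or decay as described above, because near each point the other factors are bounded in $x$ with bounded inverses. Hence the profile belongs to $\mathcal P$, and its limits are given by Propositions 2.1(i) and 3.1(iii).

Replacing one arc changes each limiting phase by $O(\eta\delta)$. Indeed, $\log\tilde V_{11}$ and $\log\tilde V_{22}$ change by $O(\eta\delta)$ in $L^1$, and $\sum_j|h_j|\le C\eta\delta$. A pole near $\mathbb R$ contributes $O(|h_j|)$. So does a pair across the cut, because $\lambda\mapsto-\lambda$ changes the sign of $\vartheta$ modulo $2\pi$. By (4.4) and the intermediate value theorem, at most two correctors with $h\le C\eta\delta$ restore both limits exactly.

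**Step 4: separating the errors.** Obtain $u^{(\ell)}$ from $u^{(\ell-1)}$ by replacing $J_\ell$ with a row and adding its correctors in unused discs. All jumps have disjoint supports and remain $I+O(\eta)$, so (3.2) applies at every stage. The difference $\epsilon_\ell=u^{(\ell)}-u^{(\ell-1)}$ has three properties:

- $\sup|\epsilon_\ell|\le C\delta^{1/4}$, since the jump changes on a set of length $O(\delta)$;
- $\epsilon_\ell(x)\to0$ as $x\to\pm\infty$;
- $\epsilon_\ell$ can be made arbitrarily small on any given compact set, by choosing first $d$ and then the correctors.

We can therefore choose the parameters successively, together with radii $\rho_1<\rho_2<\cdots$, so that $|\epsilon_\ell|\le\delta/m$ outside $\{\rho_\ell\le|x|<\rho_{\ell+1}\}$. These sets are disjoint, so
$$\sup|u^{(m)}-u^{(0)}|\le\delta+C\delta^{1/4}.$$
The last dressing matrix is rational, and $u^{(m)}\in\mathcal C$ by Proposition 2.2. Letting $\delta\to0$ proves the lemma. ∎

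**Lemma 4.3.** *We have $u_V\in\mathcal C$ for every admissible matrix of the form*
$$V=\begin{pmatrix}1-r\tilde r&-\tilde r\\r&1\end{pmatrix}. \tag{4.5}$$

*Proof.* We first join $V$ to $I$ through admissible matrices with support in a fixed compact set. On $\mathbb R$ use the powers $V^s$, $0\le s\le1$.

On $(0,i)$, deform $r$ slightly so that it has no zero on a closed arc containing $\operatorname{supp}\tilde r$. This is achieved by adding a small generic constant times a cutoff. Next replace $\tilde r$ by $(1-(1-r\tilde r)^s)/r$ and decrease $s$ from $1$ to $0$. The winding condition keeps this function supported in that arc. Finally scale $r$ to zero.

Fix a point $V_*$ of this path. Since goodness is open and dense, the compact part of the cut is covered by finitely many arcs, on each of which $\mathfrak{sl}_2(\mathbb C)$ has a real basis $A_1,\dots,A_6$ of good matrices. Let $V$ and $V'$ be admissible and close to $V_*$. Use a partition of unity and the local coordinates $e^{\xi_1A_1}\cdots e^{\xi_6A_6}$ on $SL_2(\mathbb C)$. They express $V'V^{-1}$ as a product of a fixed number of factors of types (a) and (b), all close to $I$ in $C^\infty$.

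By Lemma 4.2, $u_V\in\mathcal C$ if and only if $u_{V'}\in\mathcal C$. Membership in $\mathcal C$ is thus locally constant along the path, and $u_I=1\in\mathcal S$. ∎

### 4.2. Direct scattering problem for a dense set of potentials

General scattering data are not admissible. We must deal with the points $0,i,\infty$, with spectral singularities, and with the winding number. Let $Z(k)$ be the transfer matrix of (2.3) across an interval $[x_-,x_+]$.

**Lemma 4.4.** *Let $u$ be smooth but not real-analytic on $[x_-,x_+]$, and let $k_1,\dots,k_n$ be distinct points with $\operatorname{Im}k_j\ge0$. Under perturbations in $C_c^\infty(x_-,x_+)$, the map $u\mapsto(Z(k_j))_j$ is a submersion at $u$. Its $j$th target is $SU(2)$ if $k_j$ is real and $SL_2(\mathbb C)$ otherwise.*

*Proof.* Normalize $\omega(x_-)=0$. Then $\delta u\mapsto\delta q$ is a real-linear isomorphism of $L^2$, and $\delta\omega(x_+)=-2T\int\operatorname{tr}(Q\,\delta Q)$.

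Suppose the differential is not onto. Variation of constants gives $c\in\mathbb R$ and traceless solutions of $R_j'=[U(k_j),R_j]$ such that
$$\sum_j\operatorname{Re}\int\operatorname{tr}(R_j\,\delta Q)=c\int\operatorname{tr}(Q\,\delta Q)\qquad\text{for all }\delta q.$$
The $R_j$ are not all zero, and $R_j$ is anti-Hermitian when $k_j$ is real. The identity says that the off-diagonal part of $\sum_j(R_j-R_j^*)$ is $2cQ$. Consequently, the nonzero rational matrix
$$R(k)=-2ic\sigma_3+\sum_j\left(\frac{R_j}{k-k_j}-\frac{R_j^*}{k-\bar k_j}\right)$$
satisfies $R_x=[U(k),R]$.

Expand this equation at $k=\infty$. The leading coefficient of $R$ is $c_0\sigma_3$ with a constant $c_0\ne0$, and the next coefficient has off-diagonal part $ic_0Q$. Hence $Q$ is a real-linear function of the $R_j$. The $R_j$ then solve an autonomous polynomial system, so $q$ and $u$ are real-analytic. This is a contradiction. ∎

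Suppose that $u=e^{i\theta}$ for $x\le x_-$ and $u=1$ for $x\ge x_+$, and normalize $\omega(x_+)=0$. Define the Jost matrices by $\hat\psi_+=\Psi_0$ on the right and $\hat\psi_-=e^{i\theta\sigma_3/2}\Psi_0$ on the left. Then $\psi_-=\psi_+S$, where
$$S=\begin{pmatrix}a&\tilde b\\b&\tilde a\end{pmatrix}=e^{i\lambda x_+\sigma_3}Y^{-1}Ze^{i\theta\sigma_3/2}Ye^{-i\lambda x_-\sigma_3}. \tag{4.6}$$
As usual for smooth potentials, $|a|\to1$ and $b,\tilde b$ decay rapidly as $k\to\pm\infty$.

**Lemma 4.5.** *Up to constant phase factors, the profiles of this kind that satisfy*
$$Z(0)=Z(i)=e^{-i\theta\sigma_3/2},\qquad a\tilde a\ne0\ \text{ on }\Sigma^\circ \tag{4.7}$$
*are dense in $\mathcal P$.*

*Proof.* Profiles that are constant near both ends are dense. We adjust $Z(0)$ and $Z(i)$ by appending a small tail, using a semigroup argument from control theory [25].

Fix $n$ and $\varepsilon>0$. A *block* is a profile on some interval $[0,L]$ with $0\not\equiv u-1\in C_c^\infty(0,L)$ and $\|u-1\|_{C^n}<\varepsilon$. The pairs $(Z(0),Z(i))$ of blocks form a semigroup $\mathfrak G\subset SU(2)\times SL_2(\mathbb C)$. It is open by Lemma 4.4.

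Choose a real $f\in C_c^\infty(0,L)$ with $\int f=0$ and $\int f'^2<4\int f^2$. For small $s>0$, the potential $q=\sqrt{1+2sf'}$, $\omega=4Tsf$ defines a block. At $k=i$, the functions $p_\pm=\psi_1\pm\psi_2$ solve the real system
$$p_+'=(1-q)p_-,\qquad p_-'=(1+q)p_+.$$
Picard iteration and integration by parts give
$$\begin{aligned}\operatorname{tr}Z(i)&=2+\int(1-q)\int(1+q)+4s^2\iint_{x<y}f'(x)f'(y)(y-x)(L-y+x)\,dx\,dy+O(s^3)\\&=2+s^2L\int(f'^2-4f^2)+O(s^3).\end{aligned}$$
This trace lies in $(-2,2)$, so the corresponding element $g\in\mathfrak G$ generates a relatively compact group. Some negative power of $g$ is then close to $g$ and belongs to $\mathfrak G$. Thus $\mathfrak G$ contains a neighbourhood of the identity and, by connectedness, is the whole group. Appending a suitable block achieves the first condition in (4.7).

With that condition, (4.6) gives
$$\begin{aligned}&b,\tilde b=O(k),&&|a|,|\tilde a|=1+O(k)&&(k\to0),\\&b,\tilde b=O(\lambda),&&a,\tilde a=1+O(\lambda)&&(k\to i).\end{aligned} \tag{4.8}$$
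The second line uses $k-i=O(\lambda^2)$ and $|Y||Y^{-1}|=O(1/|\lambda|)$. The zeros of $a\tilde a$ on $\Sigma^\circ$ therefore lie in a compact set, also after small perturbations preserving $Z(0)$ and $Z(i)$.

By Lemma 4.4 and compactness, there is a finite-dimensional space of perturbations on which $(Z(0),Z(i),Z(k))$ is a submersion for every $k$ in this set. Restrict to the submanifold where the first two components are fixed. The equations $a=0$ and $\tilde a=0$ each have real codimension two, while $k$ has one real dimension. By Sard's theorem, almost every small perturbation in this submanifold avoids both. ∎

**Lemma 4.6.** *Every profile satisfying (4.7) belongs to $\mathcal C$.*

*Proof.* We use the usual sectionally meromorphic matrix [2, 3, 6], normalized by the background:
$$M=(\psi_{-,1}/a,\ \psi_{+,2})\Psi_0^{-1}\quad(\operatorname{Im}\lambda>0),\qquad M=(\psi_{+,1},\ \psi_{-,2}/\tilde a)\Psi_0^{-1}\quad(\operatorname{Im}\lambda<0).$$
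The second subscript denotes the column. This matrix is symmetric and has determinant one. It satisfies (3.1) and (4.5) with $r=b/a$ and $\tilde r=\tilde b/\tilde a$, and $1-r\tilde r=1/(a\tilde a)$.

By (4.7) and (4.8), $M$ has finitely many poles, all in $D\cup\bar D$. Away from these poles and $\pm i$, it is bounded uniformly in $x$. Its asymptotic coefficients at infinity are bounded in $x$, and (2.5) recovers $u$ from them up to a constant phase.

We also need its behaviour at $i$. Put $y^{(1)}=(1,-i/\zeta)^{\mathsf T}$ and $y^{(2)}=(1,i\zeta)^{\mathsf T}$. Both vectors equal $y+O(\lambda)$, where $y=(1,-1)^{\mathsf T}$. By (4.8) and the explicit Jost solutions outside $[x_-,x_+]$,
$$My^{(j)}=\mu(x)+O(\lambda),\qquad j=1,2,$$
uniformly in $x$, where $\mu$ is a bounded solution of (2.2) at $k=i$. Since $y^{(2)}-y^{(1)}=2i\lambda e_2$, the matrix $M$ is uniformly bounded near $i$, and $My=\mu+O(\lambda)$.

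**Cutting off the reflection.** Obtain $V^\delta$ by multiplying $r$ and $\tilde r$ by a cutoff with values in $[0,1]$. The cutoff vanishes near $0,i,\infty$ and equals one where $|k|\ge\delta$, $|k-i|\ge\delta$ and $|k|\le1/\delta$. Consider the RHP for $F$ with jump
$$I+w=M_-\Psi_0V^\delta V^{-1}\Psi_0^{-1}M_-^{-1}.$$
Near $0$ we have $w=O(\delta)$, and at infinity $w$ decays rapidly. Near $i$ we have $V^\delta V^{-1}-I=O(\lambda)$. Conjugation by $\Psi_0$ turns this into a bounded multiple of the map $z\mapsto y\det(y,z)$, plus $O(\lambda)$. Therefore
$$w=c(k,x)N(x)+O(\lambda),\qquad Nz=\mu\det(\mu,z),\qquad N^2=0,$$
with $c$ bounded.

Let $C_w$ be the operator $f\mapsto C_-(fw)$ on $L^2$, where $C_-$ is the Cauchy boundary operator. Its norm is bounded uniformly in $\delta$ and $x$. In $C_w^2$, the leading term from each of $\pm i$ vanishes because $N^2=0$, and the interaction between $i$ and $-i$ is $O(\delta)$. Thus $\|C_w^2\|\to0$, and $1-C_w$ has a uniformly bounded inverse.

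Moreover, $\|k^nw\|_{L^1\cap L^2}\to0$ for every $n$. All asymptotic coefficients $F_n$, $n\ge1$, therefore tend to zero uniformly in $x$. The matrix $M^\delta=FM$ satisfies (3.1) with $V^\delta$, and its singularities at $0,\pm i,\infty$ are removable. Its profile converges to $u$, up to a constant phase. For small $\delta$, the matrix $V^\delta$ is admissible except possibly for the winding number of $V^\delta_{11}$.

**Removing the winding number.** Consider the auxiliary system
$$\varphi_s=\left[-iz\sigma_3+\begin{pmatrix}0&-c\,g(s-L)\\g(s)&0\end{pmatrix}\right]\varphi .$$
Here $g\in C_c^\infty$ is even and nonnegative with $\int g=1$, and $|L|$ is so large that the two supports are disjoint. The scattering matrix is a product of two triangular matrices. The product of its diagonal entries is
$$1-c\,\hat g(z)^2e^{2izL},\qquad \hat g(z)=\int g(s)e^{-2izs}\,ds.$$
For $c>1$ close to $1$, this function meets $(-\infty,0]$ only at $z=0$, where it crosses the negative axis transversally. Its winding number on $\mathbb R$ is therefore $\pm1$, according to the sign of $L$.

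Let $n(z;s)$ be the Beals–Coifman matrix [26] of this system. It has determinant one and finitely many poles, all nonreal. It is bounded on $\mathbb R$ and equals $I+O(1/z)$ at infinity, uniformly in $s$. The jump of $ne^{-izs\sigma_3}$ has the form (4.5) with Schwartz coefficients, and its $(1,1)$ entry has winding number $\mp1$.

Choose a small disc about a point $k_0\in(0,i)$ in which $M^\delta$ has no jump or pole. After shrinking the disc, $H=M^\delta Ye^{-i\lambda(k_0)x\sigma_3}$ is bounded there uniformly in $x$. Inside the disc replace $M^\delta$ by
$$H\,n\!\left(\frac{\lambda-\lambda(k_0)}{\varepsilon};\,\varepsilon x\right)H^{-1}M^\delta .$$
This inserts the rescaled auxiliary jump in (3.1). Cut off its reflection coefficients near the boundary of the disc. The error from this cutoff and the mismatch on the circle are both $O(\varepsilon)$, uniformly in $x$. A small-norm RHP removes them and changes the profile by $O(\varepsilon)$.

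Finitely many such insertions, in disjoint discs, give a dressing matrix $M'$ whose jump $V'$ is admissible and has the form (4.5). Then $M'(E^{V'})^{-1}$ is rational with poles in $D\cup\bar D$. By Lemma 4.3 and Proposition 2.2, the profile of $M'$ belongs to $\mathcal C$. Let first $\varepsilon\to0$ and then $\delta\to0$. ∎

### 4.3. Time evolution and proof of Theorem 4.1

Lemmas 4.5 and 4.6 give $\mathcal C=\mathcal P$. Continuous functions with unimodular limits form a uniformly closed set, in which $\mathcal P$ is uniformly dense. This proves (i).

For (ii), choose soliton solutions with $u_n(\cdot,0)\to u(\cdot,0)$ in $\mathcal P$. We use the modulation space $M^{\infty,1}$. It is a Banach algebra on which $e^{it\partial_x^2}$ is bounded locally uniformly in $t$ [27], and $C_b^2\subset M^{\infty,1}\subset C_b$. Duhamel's formula and Gronwall's inequality give two facts about smooth solutions of (1.1) with bounded derivatives:

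- they are determined by their initial values;
- on a time interval depending only on the initial $C_b^2$ norm, every derivative is bounded in terms of the initial derivative bounds.

By (2.1), both facts hold for (1.2).

Suppose that $u_n(\cdot,t_0)\to u(\cdot,t_0)$ uniformly with all derivatives. For large $n$, the derivatives of $u_n$ are then uniformly bounded for $|t-t_0|\le\tau_0$, where $\tau_0$ depends only on the bounds for $u$.

If $|u_n-u|(x_n,t_n)\ge\varepsilon$ along a sequence in this time interval, translate both solutions by $x_n$. Along a subsequence, the translates converge locally to two different solutions with bounded derivatives and the same value at $t_0$. This contradicts uniqueness. Hence $u_n\to u$ uniformly on this interval. The derivatives converge by interpolation and (1.2). Finitely many such steps cover $[-\tau,\tau]$. ∎

## 5. Conclusion and remark

The limit relation found in [6] for double poles holds for all smooth solutions of the focusing KE equation with NZBCs and bounded derivatives. It holds uniformly on the whole line and includes the nonlocal phase. In particular, on a bounded time interval, modulational instability driven by radiation is reproduced to any uniform accuracy by finitely many simple-pole solitons.

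**Remark 5.1.** One cannot also require $u_n(\cdot,0)-u(\cdot,0)\to0$ in $L^1$. If $u(\cdot,0)$ has integrable tails, that would force the scattering matrices to converge on $\Sigma^\circ$, so $u$ would be reflectionless. The focusing sign is also essential, since regular dark $N$-solitons satisfy $|u|\le q_0$.

**Remark 5.2.** The proof gives no useful bound on the number of poles needed for a given accuracy, and it does not assert convergence uniformly for all time. Finding the optimal number of poles remains open.
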